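\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\PS}{{\mathcal P}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bu}{\bullet}
\newcommand{\Cell}{{\mathcal C}ell}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\inj}{{\mathrm{inj}}}
\newcommand{\MSPL}{M{\mathrm{SPL}}}
\newcommand{\MSO}{M{\mathrm{SO}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Cyl}{Cyl}
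\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Quinn spectra and algebras over PL bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laures and McClure proved that the Quinn spectrum of a multiplicative ad theory
is an associative ring spectrum, and later that a commutative ad theory gives a
commutative ring spectrum. We determine exactly which spectra and ring spectra
occur. Once bordism equivalences are inverted, ad theories, multiplicative ad
theories and commutative ad theories become equivalent, as $\infty$-categories,
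to modules, associative algebras and commutative algebras over oriented PL
bordism. It follows that the Quinn spectrum of an ad theory always splits at 2
into Eilenberg-Mac\,Lane spectra, and that it is never $\MSO$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to classify the spectra and ring spectra that
Quinn's construction produces from ad theories, together with all the maps and
higher homotopies between them.

\subsection{Quinn spectra and ad theories}

Quinn \cite{Q} showed how to make a spectrum $\bQ$ out of any reasonable notion
of ``manifold with faces.'' Laures and McClure \cite{LM1} axiomatized the input
as an {\it ad theory}. This is a rule which says, for each ball complex $K$,
which diagrams indexed by the oriented cells of $K$ are to count as $K$-ads.
Topological manifolds, Poincar\'e spaces and algebraic Poincar\'e complexes all
give examples.

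The axioms mention no manifolds other than balls, so one might expect every
spectrum to occur. There is, however, a hidden constraint. The reindexing axiom
says that the ads on a pair $(K,L)$ depend only on the poset of cells outside
$L$ and their incidence numbers. If $E$ is an oriented PL block bundle over $K$
with sphere bundle $\dot E$, then the blocks, which are the cells of $E$ outside
$\dot E$, have the same poset and incidence numbers as the cells of $K$. Thus
every ad theory has Thom isomorphisms for oriented PL bundles. We will see that
this observation, made coherent, is the only constraint.

\subsection{Previous work}

The main theorem of \cite{LM1} says that $\bQ$ is equivalent to a symmetric
spectrum $\bM$, and that $\bM$ is a ring spectrum when the ad theory is
multiplicative \cite[Theorem 18.5]{LM1}. The sequel shows that $\bM$ is
equivalent to a commutative ring spectrum when the ad theory is commutative
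\cite[Theorem 1.1]{LM2}. Both results give sufficient conditions only. The
geometry behind them, and behind our work, is the theory of mock bundles of
Buoncristiano, Rourke and Sanderson \cite{BRS}.

Other frameworks for bordism have been identified with categories of modules.
Abouzaid and Blumberg \cite{AB} did this for flow categories, and Blakey and
Keenan \cite{BK} did it, symmetric monoidally, for sheaves with transfers on
smooth manifolds (see \cite[Section 1.3]{BK} for related work of Hedenlund and
Oldervoll). We follow the same plan as these authors: we build a stable category
generated by its unit and then identify the unit. In their settings manifolds or
transfers are part of the data, whereas here they must be extracted from the
axioms. Haugseng and Nikolaus \cite{HN} have a different approach to bordism
spectra, through categorical chain complexes. The form of our result is modeled
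on Thomason's theorem that symmetric monoidal categories give all connective
spectra \cite{Th}.

\subsection{Our work}

Let $\Ad$, $\Ad_{\mathrm{mult}}$ and $\Ad_{\mathrm{comm}}$ be the categories of
ad theories, multiplicative ad theories and commutative ad theories (see Section
\ref{ad}). In each of them let $\W$ be the class of morphisms which induce
isomorphisms of bordism groups. We write $\MSPL$ for the oriented PL bordism
spectrum, with the $E_\infty$ structure that comes from Cartesian products of
manifolds (Definition \ref{mspl}).

\begin{thm}\label{main}
There are equivalences of $\infty$-categories
\begin{align*}
\Ad[\W^{-1}]&\simeq \Mod_{\MSPL},\\
\Ad_{\mathrm{mult}}[\W^{-1}]&\simeq \Alg(\Mod_{\MSPL}),\\
\Ad_{\mathrm{comm}}[\W^{-1}]&\simeq \CAlg(\Mod_{\MSPL}).
\end{align*}
The underlying spectrum of the object associated to an ad theory is naturally
equivalent to $\bM$. In the last two cases this is an equivalence of associative
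ring spectra.
\end{thm}

So the ring spectra of \cite{LM1} are canonically $\MSPL$-algebras, and nothing
more can be said about them in general: an associative ring spectrum comes from
a multiplicative ad theory if and only if it admits the structure of an
$\MSPL$-algebra. Likewise every commutative $\MSPL$-algebra comes from a
commutative ad theory.

\begin{cor}\label{cor}
{\rm (i)} A spectrum is equivalent to the Quinn spectrum of an ad theory if and
only if it admits an $\MSPL$-module structure.

{\rm (ii)} The Quinn spectrum of an ad theory is $2$-locally a product of
Eilenberg-Mac\,Lane spectra.

{\rm (iii)} No ad theory has Quinn spectrum equivalent to $\MSO$.
\end{cor}

For L-spectra, part (ii) is a theorem of Taylor and Williams \cite{TW}. It also
rules out the sphere spectrum, $KO$, $KU$ and $MU$. Part (iii) shows that
extending \cite{LM1} to oriented smooth manifolds requires different axioms.

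\begin{remark}
We construct the $E_\infty$ structures directly, without using the results of
\cite{LM2}. We do not compare them with the operad actions of that paper beyond
the underlying associative rings. Nor do we compare our $E_\infty$ structure on
$\MSPL$ with one defined by Whitney sum of bundles. Neither comparison is needed
for the results above.
\end{remark}

\subsection{Outline of the paper}

Section \ref{ad} reviews the axioms. In Sections \ref{posets} and \ref{presheaf}
we reinterpret an ad theory as a presheaf, satisfying a Kan condition, on a
category of posets. In Section \ref{stable} we show that inverting the horns in
presheaves gives a category of modules over a commutative ring spectrum, and in
Section \ref{kan} we compute homotopy groups there. Section \ref{unit}, which
contains the main geometric argument, identifies the ring with $\MSPL$. Section
\ref{compare} relates the construction to $\bM$. Sections \ref{resolve} and
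\ref{inverse} go in the opposite direction, from modules and algebras to ad
theories, and Section \ref{proofs} finishes the proofs. The PL topology that we
need is in an appendix.

\section{Ad theories}\label{ad}

We recall the definitions from \cite[Sections 2, 3 and 18]{LM1} and
\cite[Sections 2 and 3]{LM2}.

A {\it ball complex} is a finite regular CW complex whose closed cells are PL
balls in some Euclidean space. In a {\it subdivision} $K'$ of $K$, each cell of
$K$ is a union of cells of $K'$. A {\it $\Z$-graded category} is a small
category with an involution $i$, a dimension function, and distinguished objects
$\emptyset_n$ fixed by $i$, in which non-identity morphisms raise dimension. A
{\it $k$-morphism} is a functor which lowers dimension by $k$ and commutes with
$i$ and $\emptyset$. The $\Z$-graded category $\Cell(K,L)$ has as objects the
$\emptyset_n$ and the oriented cells of $K$ not in $L$. Its morphisms record
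proper inclusions of cells, regardless of orientation.

\begin{definition}\label{axioms}
An {\it ad theory} with target category $\A$ specifies sets $\ad^k(K,L)$ of
$k$-morphisms $\Cell(K,L)\to\A$, subject to the following conditions.

(a) Ads restrict to ads on subcomplexes, and a $(K,L)$-ad is the same thing as a
$K$-ad with value $\emptyset$ on $L$.

(b) The functor with all values $\emptyset$ is an ad, called {\it trivial}.

(c) If $F$ is an ad, so is $iF$.

(d) Being an ad can be checked on each closed cell.

(e) If $\theta:\Cell(K_1,L_1)\to\Cell(K_2,L_2)$ is a $k$-isomorphism which
multiplies incidence numbers by $(-1)^k$, then $F\mapsto i^{kl}F\theta$ is a
bijection from $\ad^l(K_2,L_2)$ to $\ad^{l+k}(K_1,L_1)$.

(f) For every ad $F$ on a subdivision $K'$ of $K$, some $K$-ad agrees with $F$
on all common subcomplexes of $K$ and $K'$.

(g) There is a natural map $J:\ad^k(K)\to\ad^k(K\times I)$, preserving trivial
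ads, such that $JF$ is $F$ at both ends.
\end{definition}

The bordism group $\Omega_n$ is $\ad^{-n}(*)$ modulo the relation given by
$I$-ads.

In a {\it multiplicative} ad theory, $\A$ has a strict monoidal structure
$(\boxtimes,\varepsilon)$ which adds dimensions, for which the $\emptyset_n$ are
absorbing and $i(x\boxtimes y)=ix\boxtimes y=x\boxtimes iy$. One requires that
$\varepsilon$ be a $*$-ad and that, for ads $F$ and $G$ of degrees $k$ and $l$,
\begin{equation}\label{product}
(F\boxtimes G)(\sigma\times\tau,o\times o')=
i^{l\dim\sigma}F(\sigma,o)\boxtimes G(\tau,o')
\end{equation}
be an ad. In a {\it commutative} ad theory, $\A$ may in addition have
non-identity morphisms which preserve dimension, and anything isomorphic to an
ad is an ad. There are also natural isomorphisms
$\gamma:x\boxtimes y\to i^{|x||y|}y\boxtimes x$, compatible with $i$ and
$\emptyset$, which satisfy the axioms of a permutative category. A {\it
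morphism} of theories of any of the three kinds is a $0$-morphism of target
categories which takes ads to ads and strictly preserves whichever of
$\boxtimes$, $\varepsilon$, $\gamma$ are present.

\begin{convention}\label{conv}
The following points are implicit in \cite{LM1,LM2}, and we take them to be part
of the definitions.

(i) There is exactly one morphism $\emptyset_n\to x$ when $n<\dim x$. This is
what makes the identification in (a) possible.

(ii) On morphisms, the functor \eqref{product} is given by the $\boxtimes$
product of the values of $F$ and $G$.

(iii) Isomorphisms of ads commute with $i$. Naturality of $\gamma$ includes the
statement that it is an isomorphism from $F\boxtimes G$ to the pullback of
$i^{kl}(G\boxtimes F)$ along the interchange of factors.
\end{convention}

\section{Cell posets}\label{posets}

In this section we isolate the part of a ball complex pair that an ad theory can
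see.

\begin{definition}
(i) A {\it signed poset} is a finite poset $Q$ with a function $d:Q\to\Z$ and a
sign $[p:q]=\pm1$ whenever $p$ covers $q$. A subset is {\it closed} if it is
closed downward and {\it open} if it is closed upward.

(ii) A {\it morphism} $f:Q'\to Q$ is a $d$-preserving order isomorphism onto a
closed subset, together with signs $\sgn_f(p)$ such that
\[
[fp:fq]=\sgn_f(p)\sgn_f(q)[p:q].
\]
Signs multiply under composition.

(iii) Given a ball complex pair with oriented cells, let $(K,L)_k$ be the poset
of cells not in $L$, with $d=\dim-k$ and with $(-1)^k$ times the incidence
numbers as signs. A {\it cell poset} is a signed poset isomorphic to some
$(K,L)_k$.
\end{definition}

Changing the orientations changes $(K,L)_k$ by a canonical isomorphism. Open and
closed subsets of cell posets are cell posets. We write $K$ for
$(K,\emptyset)_0$, $*_n$ for the one-element poset with $d=n$, and $H$ for the
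two-element poset $(I,\{1\})_0$.

The product of signed posets has $d(p,q)=d(p)+d(q)$ and
\[
[(p,q):(p',q)]=[p:p'],\qquad [(p,q):(p,q')]=(-1)^{d(p)}[q:q'].
\]
The interchange $Q\times Q'\to Q'\times Q$ is given the signs
$(-1)^{d(p)d(q)}$. Then $(K,L)_k=*_{-k}\times(K,L)_0$, and moving $*_{-l}$ to
the left gives an isomorphism
\begin{equation}\label{shuffle}
(K,L)_k\times(K',L')_l\cong(K\times K',\,K\times L'\cup L\times K')_{k+l}
\end{equation}
whose sign at $\sigma\times\tau$ is $(-1)^{l\dim\sigma}$.

\begin{definition}
Let $\T$ be the category of cell posets which have a greatest element and whose
underlying set is $\{1,\dots,m\}$ for some $m$. Numbering products
lexicographically makes $\T$ a permutative category with unit $*_0$. Let $\PS$
be the $\infty$-category of presheaves of spaces on $\T$, with the Day
convolution product $\otimes$.
\end{definition}

We usually suppress the numbering. The letter $P$ will denote a cell poset with
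a greatest element $\sigma$, and $\partial P$ will denote $P-\{\sigma\}$. Such a
$P$ has the form $(K,L)_k$, where $K$ consists of the faces of a single ball.

Every cell poset $Q$ gives a set-valued presheaf $\mathrm{Hom}(-,Q)$, which we
also call $Q$, and we write $X(Q)$ for $\Map(Q,X)$. In $\PS$ we have
$Q=\colim_{q\in Q}Q_{\le q}$, because the $q$ for which a given morphism
$P\to Q$ lands in $Q_{\le q}$ form a poset with a least element. Hence
$Q\otimes Q'=Q\times Q'$. A union of two closed subsets is their pushout over
the intersection.

\begin{definition}
A closed inclusion $Q'\subset Q$ is an {\it elementary expansion} if $Q-Q'$
consists of two elements, one covering the other. An {\it expansion} is a
composite of these. A {\it horn} is an elementary expansion $\Lambda\subset P$
where $P$ has a greatest element.
\end{definition}

Every elementary expansion is a pushout of a horn. Note that
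$\emptyset\subset H$ is a horn and that the inclusion of a vertex in a simplex
is an expansion.

\begin{lemma}\label{pp}
If $Q'\subset Q$ is an expansion and $R'\subset R$ is closed then
$Q'\times R\cup Q\times R'\subset Q\times R$ is an expansion.
\end{lemma}

\begin{proof}
We may assume $Q-Q'=\{q',q\}$. Adjoin the pairs $(q',r),(q,r)$ for $r\in R-R'$
in order of increasing $d(r)$.
\end{proof}

\begin{definition}
(i) $X\in\PS$ is {\it Kan} if $X(P)\to X(\Lambda)$ is onto on $\pi_0$ for each
horn.

(ii) $X\to Y$ is a {\it trivial fibration} if
$X(P)\to X(\partial P)\times_{Y(\partial P)}Y(P)$ is onto on $\pi_0$ for each
$P$.

(iii) $\Omega_n(X)$ is the quotient of $\pi_0X(*_n)$ obtained by identifying the
two ends of each point of $X(*_n\times I)$.
\end{definition}

A trivial fibration has the lifting property for all closed inclusions of cell
posets. It therefore induces bijections on $\Omega_*$, and its source is Kan if
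and only if its target is.

\section{The presheaf associated to an ad theory}\label{presheaf}

For a cell poset $Q$, let $\Cell(Q)$ have objects $\emptyset_n$ and $(q,\pm)$,
with morphisms as in $\Cell(K,L)$. A morphism $f$ of cell posets induces the
functor $(q,a)\mapsto(fq,a\sgn_f(q))$.

Fix an ad theory. If $Q\cong(K,L)_k$, a $0$-morphism $\Cell(Q)\to\A$ is the same
thing as a $k$-morphism $\Cell(K,L)\to\A$. We call it a {\it $Q$-ad} if it lies
in $\ad^k(K,L)$. By axioms (c) and (e), this does not depend on the presentation
of $Q$. Let $X_\ad(P)$ be the set of $P$-ads. By (a) and (d), $X_\ad$ is a
presheaf on $\T$, and $X_\ad(Q)$ is the set of $Q$-ads for every $Q$. By (a), an
ad on an open subset of $Q$ extends by $\emptyset$ to a $Q$-ad.

It is proved in \cite[Lemma 14.7]{LM1} that ads extend along elementary
expansions of ball complex pairs. Thus $X_\ad$ is Kan. The sets
$\Omega_n(X_\ad)$ are the bordism groups of the theory.

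If the theory is multiplicative then, by \eqref{shuffle}, formula
\eqref{product} becomes
\[
(F\boxtimes G)((p,q),+)=F(p,+)\boxtimes G(q,+).
\]
So $X_\ad$ is a lax monoidal functor, that is, an associative algebra in $\PS$.

If the theory is commutative, let $G_\ad(P)$ be the groupoid of $P$-ads and
their isomorphisms. Using $\boxtimes$ and $\gamma$, this is a lax symmetric
monoidal functor to groupoids, and hence a commutative algebra in $\PS$. An ad
can be conjugated by an arbitrary isomorphism at each cell; this freedom is also
the basis of the argument in \cite{LM2}. It shows that restriction to closed
subsets is an isofibration, so that $G_\ad(Q)$ is the groupoid of $Q$-ads for
all $Q$. It also shows:

\begin{lemma}\label{XG}
$X_\ad\to G_\ad$ is a map of associative algebras and a trivial fibration. In
particular $G_\ad$ is Kan. \qed
\end{lemma}

\section{A stable category}\label{stable}

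\begin{definition}
A presheaf $Y$ is {\it local} if $Y(P)\to Y(\Lambda)$ is an equivalence for
every horn. Let $\C\subset\PS$ be the full subcategory of local presheaves and
let $\ell:\PS\to\C$ be the localization functor. The maps inverted by $\ell$ are
called {\it local equivalences}.
\end{definition}

Expansions are local equivalences. By Lemma \ref{pp} and \cite[Proposition
2.2.1.9]{HA}, $\C$ is presentably symmetric monoidal and $\ell$ is a symmetric
monoidal functor. Let $\one=\ell(*_0)$ be the unit.

\begin{prop}\label{modules}
$\C$ is stable, $\ell(*_n)\simeq\Sigma^n\one$, and there is a symmetric monoidal
equivalence $\C\simeq\Mod_R$, where $R$ is the $E_\infty$ ring of endomorphisms
of $\one$.
\end{prop}

\begin{proof}
We work in $\C$ and omit $\ell$. The object $H$ is initial, since
$\emptyset\subset H$ is a horn. Tensoring with $*_0\to H$ gives a natural
transformation from the identity to the constant functor at the initial object.
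The initial object is therefore terminal, and $\C$ is pointed.

Next we claim that if the greatest element $\sigma$ of $P$ has $d(\sigma)=n$,
then the cofiber of $\partial P\to P$ is $*_n$. Since $H\times\partial P$ is
zero, this cofiber is
\[
V=(0\times P)\cup(H\times\partial P)=\partial(H\times P).
\]
Write $P=(K,L)_k$, with $K$ the faces of the ball $\sigma$. Subdivide the end
$1\times K$ of $I\times K$ so that some top-dimensional cell $c$ of that end
misses $1\times\partial\sigma$. Discard $I\times L$ and all cells of the end
other than $c$. What remains is a cell poset $P'$, obtained from $H\times P$ by
adding an element $c$ with $d(c)=n$ which is comparable only to the greatest
element. Now $V\subset P'$ is a horn. Also $\{c\}\subset P'$ is an expansion, as
one sees by adjoining $H\times\{p\}$ in order of increasing $d(p)$. Thus
$V\simeq P'\simeq *_n$.

Taking $P=H$ gives $\Sigma\one\simeq *_1$. This object is invertible, with
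inverse $*_{-1}$, so $\Sigma$ is an equivalence and $\C$ is stable
\cite[Corollary 1.4.2.27]{HA}. By the claim and induction, every cell poset lies
in the thick subcategory generated by $\one$, so $\one$ generates $\C$. Horns
are maps of compact presheaves, so $\C$ is closed under filtered colimits in
$\PS$ and $\one$ is compact. A stable presentably symmetric monoidal
$\infty$-category whose unit is a compact generator is the category of modules
over the endomorphisms of the unit \cite[Proposition 7.1.2.7]{HA}.
\end{proof}

In particular the $R$-module corresponding to $Y\in\C$ has homotopy groups
$\pi_nY=\pi_0Y(*_n)$, and these detect equivalences.

\section{The homotopy groups of a Kan presheaf}\label{kan}

In this section we prove:

\begin{prop}\label{htpy}
Let $X$ be a Kan presheaf which is either local or takes values in groupoids.
Then $\Omega_n(X)\to\pi_n(\ell X)$ is a bijection for all $n$. Hence a map
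between such presheaves is a local equivalence if and only if it is bijective on
$\Omega_*$.
\end{prop}

We use the singular construction familiar from the theory of concordance classes
of sheaves (compare \cite{MW}). For any $X\in\PS$ put
\[
SX(P)=\colim_{[m]\in\Delta_\inj^{\mathrm{op}}}X(P\times\Delta^m),
\]
and let $\eta:X\to SX$ be the inclusion of the $0$-simplices. Note that
$\pi_0SX(*_n)=\Omega_n(X)$. If $X$ is local then all maps in this diagram are
equivalences. Since $\Delta_\inj$ is weakly contractible, $\eta$ is then an
equivalence. This proves Proposition \ref{htpy} for local $X$.

\begin{lemma}\label{sing}
If $X$ is Kan and set-valued, then $SX$ is local and $\eta:X\to SX$ is a local
equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{pp}, a closed inclusion $Q'\subset Q$ induces a Kan fibration of
Kan semisimplicial sets
\[
X(Q\times\Delta^\bu)\to X(Q'\times\Delta^\bu).
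\]
If $Q'\subset Q$ is an expansion, this map has the lifting property for every
$\partial\Delta^m\subset\Delta^m$. A Kan semisimplicial set admits degeneracies
\cite{RS2}, and a semisimplicial Kan fibration over a simplicial set can be made
into a simplicial map by a choice of degeneracies \cite[Theorem 2.1 and Addendum
2.2]{St}. Consequently expansions induce equivalences of realizations, and the
pullback square coming from a union of two closed subsets realizes to a homotopy
pullback.

It follows by induction on the size of $Q$ that
$|X(Q\times\Delta^\bu)|\to SX(Q)$ is an equivalence. Indeed, this is clear if
$Q$ is empty or has a greatest element, and otherwise $Q$ is a union of two
proper closed subsets. Applying this to horns shows that $SX$ is local.

Thus $\eta_{SX}$ is an equivalence. So is $S(\eta_X)$, which differs from
$\eta_{SX}$ by interchanging the two semisimplicial directions of $SSX$. Let $Y$
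be local and consider the maps
\[
\Map(SX,Y)\xrightarrow{\eta^*}\Map(X,Y)\xrightarrow{S}
\Map(SX,SY)\simeq\Map(SX,Y).
\]
Their composite is $f\mapsto S(f)\circ S(\eta_X)$, which is an equivalence. The
composite in the other order is the identity, by naturality of $\eta$. So
$\eta^*$ is an equivalence.
\end{proof}

The proof also shows that, for set-valued Kan $X$, being the two ends of an
element of $X(*_n\times I)$ is already an equivalence relation.

\begin{proof}[Proof of Proposition \ref{htpy}]
Lemma \ref{sing} settles the set-valued case. Let $X$ be groupoid-valued. By
repeatedly attaching cells along the monomorphisms $\partial P\to P$ we obtain a
trivial fibration $X'\to X$ with $X'$ set-valued. This map is objectwise onto on
$\pi_0$, so $X$ is the colimit of its \v Cech nerve $X'_\bu$. Each $X'_m$ is
set-valued, because a homotopy fiber product of sets over a groupoid is a set.
The projections $X'_m\to X'$ are trivial fibrations of set-valued Kan
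presheaves, and so are local equivalences. Hence $\ell X'_\bu$ is essentially
constant and $\ell X'\simeq\ell X$. Since $\Omega_*(X')\cong\Omega_*(X)$, the
result follows.
\end{proof}

\section{The unit is PL bordism}\label{unit}

A {\it manifold $Q$-ad} is a compact polyhedron $N$ with subpolyhedra $N_q$,
$q\in Q$, such that:
\begin{itemize}
\item $N_q$ is a compact oriented PL manifold of dimension $d(q)$, possibly
empty, and $N$ is the disjoint union of the interiors of the $N_q$;
\item $\partial N_p=\bigcup_{q<p}N_q$, and when $p$ covers $q$ the orientation
of $N_q$ is $[p:q]$ times the boundary orientation.
\end{itemize}
These are the oriented mock bundles of \cite{BRS}, and they are the ads of the
PL version of the theory in \cite[Section 6]{LM1}. Let $\fM(P)$ be the groupoid
of manifold $P$-ads and PL isomorphisms. Cartesian product makes $\fM$ a
commutative algebra in $\PS$, whose unit is the positively oriented point.

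The presheaf $\fM$ is Kan. To see this, let $\Lambda=P-\{\sigma,\sigma'\}$ and
let $N$ be a $\Lambda$-ad. Then $N$ is a mock bundle over the ball
$\partial\sigma-\operatorname{int}\sigma'$. The total space of a mock bundle
over a PL manifold is a PL manifold, whose boundary is the part over the
boundary \cite[Lemma II.1.2]{BRS}. The signs $[\sigma:q]$ orient it. We extend
the ad by $N_\sigma=I\times N$ and
$N_{\sigma'}=(I\times\partial N)\cup(1\times N)$.

\begin{definition}\label{mspl}
$\MSPL$ is the underlying $E_\infty$ ring of $\ell\fM\in\CAlg(\Mod_R)$.
\end{definition}

By Proposition \ref{htpy} its homotopy groups are the oriented PL bordism
groups. By Proposition \ref{M} below and \cite[Theorem 16.1]{LM1}, it represents
cobordism of oriented mock bundles, so its underlying spectrum is the usual Thom
spectrum \cite[Chapter II]{BRS}.

\begin{thm}\label{R}
The unit $u:\one\to\ell\fM$ is an equivalence. Hence $R\simeq\MSPL$ as
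$E_\infty$ rings, and $\C\simeq\Mod_{\MSPL}$.
\end{thm}

The idea is that a triangulated manifold ad can be glued onto its own indexing
poset, and that the result is again a cell poset.

By a {\it triangulation} of an ad $N$ we mean a decomposition into embedded
linear simplices, compatible with the PL structure, in which each $N_p$ is a
subcomplex. We allow distinct simplices to have the same vertices, so that
triangulations can be glued. Let $\fM^\triangle(P)$ be the groupoid of
triangulated $P$-ads and simplicial isomorphisms. By Lemma \ref{triang},
$\fM^\triangle\to\fM$ is a trivial fibration, and hence a local equivalence. We
orient all simplices, giving vertices the positive orientation, and we write $N$
also for the resulting cell poset of simplices.

\begin{definition}\label{cyl}
For a triangulated $P$-ad $N$, let $\Cyl(N)$ be the disjoint union of $N$, $P$
and a set of symbols $\tilde p$ for $p\in P$, with $d(\tilde p)=d(p)+1$. The
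subsets $N$ and $P$ are closed, with their given structure. The elements
$\le\tilde p$ are the simplices of $N_p$ together with $q$ and $\tilde q$ for
$q\le p$. The remaining signs are the coefficients in the formula
\[
\partial\tilde p=p-[N_p]-\sum_q\,[p:q]\,\tilde q,
\]
where $[N_p]$ is the fundamental chain and $q$ runs through the elements covered
by $p$.
\end{definition}

Proposition \ref{cylcell} shows that $\Cyl(N)$ is a cell poset. This is the step
that uses normal block bundles.

\begin{proof}[Proof of Theorem \ref{R}]
Let $Z\in\PS$ be the colimit of the simplices $\Delta^T$ over the category of
nonempty finite sets $T$ and injections. Every map in this diagram is a local
equivalence. The indexing category is weakly contractible, because of the
natural maps $T\to T\amalg *\leftarrow *$. So the vertex $*_0\to Z$ is a local
equivalence. Each simplex is tautologically a manifold ad on itself. This gives
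a map $Z\to\fM$ which restricts to the unit on the vertex.

Let $N$ be a triangulated $P$-ad. Sending each simplex of $N$ to its set of
vertices gives a map $N\to Z$, so we have a diagram
\begin{equation}\label{zigzag}
P\longrightarrow\Cyl(N)\longleftarrow N\longrightarrow Z.
\end{equation}
The inclusion $N\subset\Cyl(N)$ is an expansion: adjoin the pairs $p,\tilde p$
in order of increasing $d(p)$. The polyhedron $I\times N$ is a manifold
$\Cyl(N)$-ad by means of
\[
s\mapsto0\times s,\qquad \tilde p\mapsto I\times N_p,\qquad
p\mapsto1\times N_p,
\]
where $s$ denotes a simplex. It restricts to the given ad on $P$ and to the
tautological ad on $N$. Thus \eqref{zigzag} is a diagram over $\fM$, and it is
functorial on the category of elements $(P,N)$ of $\fM^\triangle$.

The colimit of the objects $P$ over this category is $\fM^\triangle$. Taking
colimits in \eqref{zigzag} and inverting the middle arrow, we obtain a map
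\[
r:\ell\fM^\triangle\to\ell Z\simeq\one
\]
such that $ur$ is the equivalence $\ell\fM^\triangle\to\ell\fM$. So $r$ has a
left inverse. When $P=*_0$ and $N$ is the positive point, \eqref{zigzag} is
$*_0\to I\leftarrow *_0\to Z$, and all three maps are local equivalences. So $r$
also has a right inverse. Therefore $r$ and $u$ are equivalences.
\end{proof}

\section{The underlying ring spectrum}\label{compare}

\begin{prop}\label{M}
The underlying spectrum of $\ell X_\ad$ is naturally equivalent to $\bM$. For
multiplicative theories this is a natural equivalence of associative ring
spectra.
\end{prop}

\begin{proof}
We repeat the construction of $\bM$ with a parameter $P\in\T$. Write $X=X_\ad$
and $D^n=*_{-1}\times\Delta^n$. Let $M_k(P)$ be the realization of the $k$-fold
semisimplicial set
\[
(n_1,\dots,n_k)\mapsto X(D^{n_1}\times\cdots\times D^{n_k}\times P),
\]
with the contractible subcomplex of trivial ads collapsed to the basepoint. The
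group $\Sigma_k$ acts through the symmetry of $\T$. The greatest element of
$D^1$ is an open copy of $*_0$, so extension by $\emptyset$ gives a map
$\lambda:X(Q)\to X(D^1\times Q)$, and hence a map
$S^1\wedge M_k(P)\to M_{1+k}(P)$. We obtain a presheaf of symmetric spectra
$P\mapsto\bM(P)$ with $M_0(P)=X(P)$.

In the multiplicative case, $\boxtimes$ followed by a shuffle of the factors
gives associative equivariant pairings
$M_k(P)\wedge M_l(P')\to M_{k+l}(P\times P')$. Both $\lambda\varepsilon\boxtimes
F$ and, after interchange, $F\boxtimes\lambda\varepsilon$ are equal to $\lambda
F$. So these pairings descend to smash products and make $\bM(-)$ lax monoidal,
just as in the proof of \cite[Theorem 18.5]{LM1}. For $P=*_0$, moving the
factors $*_{-1}$ to the left produces the sign of a permutation in the
$\Sigma_k$ action, the sign $i^k$ in the suspension, and the sign in
\eqref{product}. These are the signs of \cite[Sections 17 and 18]{LM1}, so
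$\bM(*_0)=\bM$, with the same multiplication.

For $k\ge1$, Lemma \ref{sing} gives
\[
M_k(P)\simeq S^kX(*_{-k}\times P)\simeq\ell X(*_{-k}\times P).
\]
Thus $M_k$ is a local presheaf. Moreover, the inclusion of the first
semisimplicial direction in $M_k(P)$ is an equivalence.

Next, $F\mapsto\lambda F$ induces a bijection
\begin{equation}\label{loops}
\Omega_m(X)\to\pi_1|X(D^\bu\times *_m)|.
\end{equation}
In fact the target is the fundamental group of a Kan semisimplicial set. Its
elements are represented by $1$-simplices with trivial ends, which are exactly
the $\lambda F$. Two of them are homotopic if and only if they are the faces
$d_0,d_1$ of a $2$-simplex with $d_2$ trivial. Such a $2$-simplex is an ad on
the open subset of $D^2\times *_m$ given by the cells $02$, $12$, $012$, and
this subset is isomorphic to $*_m\times I$.

By \eqref{loops} and Proposition \ref{htpy}, the maps $M_k\to\Omega M_{1+k}$ for
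$k\ge1$ are equivalences of local presheaves, and $X=M_0\to\Omega M_1$ is a
local equivalence. So $\bM(-)$ is a local presheaf of spectra, and the inclusion
of level zero induces an equivalence $\ell X\simeq\Omega^\infty\bM(-)$. It is a
map of algebras in the multiplicative case.

Since $\C$ is stable, $\Omega^\infty$ is a symmetric monoidal equivalence from
local presheaves of spectra to $\C$. Under it, evaluation at $*_0$ corresponds
to the forgetful functor from $R$-modules to spectra, because both are right
adjoint to the unique colimit-preserving symmetric monoidal functor from
spectra. Evaluating at $*_0$ completes the proof.
\end{proof}

\section{Resolutions}\label{resolve}

From now on we treat the three cases of Theorem \ref{main} together, calling
them the plain, multiplicative and commutative cases.

\begin{notation}
In these three cases let $\D$ be $\PS$, $\Alg(\PS)$, $\CAlg(\PS)$ respectively,
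and let $\D^\loc$ be $\C$, $\Alg(\C)$, $\CAlg(\C)$. Let $\K\subset\D$ be the
full subcategory of Kan objects which are set-valued (in the first two cases) or
groupoid-valued (in the third).
\end{notation}

\begin{prop}\label{localize}
$\ell:\K\to\D^\loc$ exhibits $\D^\loc$ as the localization of $\K$ at the maps
which are bijective on $\Omega_*$.
\end{prop}

We need two lemmas. Let $\mathbb F:\PS\to\D$ be the free functor. A {\it
relative cell map} in $\D$ is a transfinite composite of pushouts of maps
$\mathbb F(\partial P)\to\mathbb F(P)$. A {\it cell object} is the target of a
relative cell map from the initial object. By the small object argument, every
map factors as a relative cell map followed by a trivial fibration.

\begin{lemma}\label{trunc}
Cell objects are set-valued in the first two cases and groupoid-valued in the
third.
\end{lemma}

\begin{proof}
Let $j:\T^\simeq\to\T$ be the inclusion of the maximal subgroupoid, and let
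$\langle P\rangle$ be the presheaf on $\T^\simeq$ represented by $P$. Sorting
morphisms by their images gives
\[
j^*Q=\coprod_{q\in Q}\langle Q_{\le q}\rangle.
\]
The functor $j^*$ preserves colimits, and it is lax symmetric monoidal as the
right adjoint of $j_!$. Since $(P\times P')_{\le(p,p')}=P_{\le p}\times
P'_{\le p'}$, its structure maps are equivalences on representables, and
therefore always. So $j^*$ preserves free algebras and colimits of algebras.

Now $j^*P=j^*\partial P\amalg\langle P\rangle$. Hence $j^*$ takes a cell object
to the free object on a coproduct $B$ of representables. Each $B^{\otimes m}$ is
again a coproduct of representables, so it is set-valued. The free object is
$B$, $\coprod_mB^{\otimes m}$ or $\coprod_m(B^{\otimes m})_{h\Sigma_m}$ in the
three cases, and the lemma follows.
\end{proof}

\begin{lemma}\label{diagram}
Let $Y$ be a diagram in $\D$ indexed by a finite poset. There is a diagram $Y'$
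of cell objects with an objectwise trivial fibration $Y'\to Y$.
\end{lemma}

\begin{proof}
Proceed along a linear extension of the poset. Define $Y'(a)$ by factoring
$\colim_{b<a}Y'(b)\to Y(a)$ as a relative cell map followed by a trivial
fibration. Inductively, the colimit of $Y'$ over any closed subset is a cell
object, since adding a maximal element $a$ to the subset changes the colimit by
a pushout of the relative cell map just chosen.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localize}]
By Proposition \ref{htpy}, the maps in question are those inverted by $\ell$. We
use the following criterion (compare \cite[Section 1.3]{Hi}): it suffices that,
for every $n$, the fibers of $\Fun([n],\K)\to\Fun([n],\D^\loc)$ be weakly
contractible. Indeed, this condition says that the Rezk nerve of $\K$ is
levelwise equivalent to the complete Segal space of $\D^\loc$, and the Rezk
nerve presents the localization \cite[Theorem 3.8]{MG}.

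The fiber $\mathcal F$ over $Y_\infty:[n]\to\D^\loc$ is the $\infty$-category of
diagrams $[n]\to\K$ equipped with an objectwise local equivalence to $Y_\infty$.
By simplicial approximation, it is enough to show that every functor
$B\to\mathcal F$ from a finite poset, possibly empty, extends up to homotopy
over the cone $B^\triangleright$.

Such a functor is a diagram $Y:B^\triangleright\times[n]\to\D$ with $Y_\infty$
at the cone point. Choose $Y'\to Y$ as in Lemma \ref{diagram}. The values of
$Y'$ are Kan, so they lie in $\K$ by Lemma \ref{trunc}. The map $Y'\to Y$ is an
objectwise local equivalence by Proposition \ref{htpy}. Thus $Y'$ is a functor
$B^\triangleright\to\mathcal F$, and its restriction to $B$ has a natural
transformation to the given functor.
\end{proof}

Morphisms of ad theories are strict, so we need a strict model of $\K$. In the
first two cases $\K$ is an ordinary category. We put $\K^s=\K$ and identify an
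object with its category of elements $\pi:\E\to\T$. In the multiplicative case
$\E$ and $\pi$ are strict monoidal.

In the commutative case, the monoidal Grothendieck construction \cite{MV}
identifies $\K$ with a full subcategory of the $(2,1)$-category of symmetric
monoidal categories over $\T$. Let $\K^s$ be the ordinary category of
permutative categories $\E$ with a strict symmetric monoidal functor
$\pi:\E\to\T$ which lie in this subcategory up to equivalence. The morphisms are
the strict symmetric monoidal functors over $\T$.

\begin{cor}\label{strict}
$\K^s\to\D^\loc$ is the localization at the maps which are bijective on
$\Omega_*$.
\end{cor}

\begin{proof}
Only the commutative case needs comment. Permutative categories and strict
functors form a cofibrantly generated model category in which every object is
fibrant and the weak equivalences are the equivalences. It presents the
$(2,1)$-category of symmetric monoidal categories \cite[Section 4]{La}. Its
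slice over $\T$ therefore presents the slice $(2,1)$-category.

The full subcategory $\K^s$ of this slice is closed under weak equivalences.
Mapping spaces in its localization are computed by three-arrow zigzags
\cite{BaK}, so they agree with those of the whole slice. Thus $\K$ is the
localization of $\K^s$ at the equivalences. Every morphism of $\K$ is equivalent
to one from $\K^s$, and the result follows from Proposition \ref{localize}.
\end{proof}

An ad theory gives an object $\E(\ad)$ of $\K^s$, functorially. Its objects are
the pairs $(P,F)$ with $F$ a $P$-ad. A morphism $(P,F)\to(P',F')$ is a morphism
$f:P\to P'$ with an isomorphism $v:F\to f^*F'$, which in the first two cases is
the identity. The product and symmetry come from those of $\T$ together with
$\boxtimes$ and $\gamma$. The corresponding presheaf is $X_\ad$ in the first two
cases and $G_\ad$ in the third.

\section{The ad theory associated to a Kan presheaf}\label{inverse}

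Fix $\pi:\E\to\T$ in $\K^s$, and let $X$ be the corresponding presheaf. For
$x\in\E$, let $d(x)$ be the dimension of the greatest element of $\pi x$. A
morphism of $\E$ which preserves $d$ is an isomorphism. For such a morphism $f$,
or for an isomorphism $f$ in $\T$, we write $\sgn f$ for its sign at the
greatest element.

\begin{definition}
The $\Z$-graded category $\A_\E$ has objects $\emptyset_n$ and $(x,a)$, where
$x\in\E$ and $a=\pm1$. The object $(x,a)$ has dimension $d(x)$, and
$i(x,a)=(x,-a)$. There is one morphism from $\emptyset_n$ to each object of
larger dimension. If $d(x)<d(x')$, the morphisms $(x,a)\to(x',a')$ are all the
morphisms $x\to x'$ in $\E$. If $d(x)=d(x')$ we allow only identities, except in
the commutative case, where we allow all $f:x\to x'$ with $\sgn f=aa'$. The
involution does not change the underlying morphism of $\E$.
\end{definition}

In the last two cases we put $(x,a)\boxtimes(x',a')=(x\otimes x',aa')$ and make
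$\emptyset$ absorbing. In the commutative case the symmetry of $\E$ has sign
$(-1)^{d(x)d(x')}$, so it provides $\gamma$. The required identities are those
of $\E$.

\begin{definition}
A {\it section} over a cell poset $U$ is a functor $x:U\to\E$ together with a
natural isomorphism $\phi_p:\pi x_p\to U_{\le p}$. Let $\widetilde X(U)$ be the
set of sections.
\end{definition}

Sections pull back along morphisms and glue along closed subsets, so
$\widetilde X$ is a set-valued presheaf with these values on all cell posets.
The sections over $U$ and their isomorphisms form a groupoid equivalent to
$X(U)$. The resulting map $\widetilde X\to X$ is a trivial fibration, since a
lifting problem for $\partial P\subset P$ is solved by choosing the object at
the greatest element $\sigma$. In particular $\widetilde X$ is Kan. The group
$\mathrm{Aut}(P)$ acts freely on $\widetilde X(P)$, as one sees from its action
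on $\phi_\sigma$.

\begin{definition}
Let $U\subset Q$ be open and let $(x,\phi)$ be a section over $U$. Define
$F:\Cell(Q)\to\A_\E$ on objects by
\[
F(p,a)=\begin{cases}(x_p,\,a\sgn\phi_p)&\text{if }p\in U,\\
\emptyset&\text{otherwise,}\end{cases}
\]
and on morphisms by $x$. Let $\ad_\E^k(K,L)$ consist of the functors of this
form for $Q=(K,L)_k$. We call $U$ the {\it support} of $F$.
\end{definition}

The functor $F$ determines $U$ and $x$. It also determines $\phi_p$: the element
$\phi_p^{-1}(q)$ is the image of the greatest element under $\pi x_q\to\pi x_p$,
and the signs of $\phi_p$ are determined by $\sgn\phi_p$. So the set of $Q$-ads
is
\[
X^+(Q)=\coprod_{U\subset Q\ \mathrm{open}}\widetilde X(U).
\]

\begin{prop}\label{isad}
$\ad_\E$ is an ad theory, which is multiplicative or commutative in the
corresponding cases. It depends functorially on $\E\in\K^s$.
\end{prop}

\begin{proof}
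Axioms (a), (b) and (d) are clear from the description of $X^+$. So are (c) and
(e): the involution is pullback along the automorphism with all signs $-1$, and
the functor $\theta$ in (e) comes from an isomorphism of cell posets. Products
of ads correspond to products of sections. In the commutative case, an
isomorphism from an ad to another functor transports the section, so the second
functor is an ad. Convention \ref{conv} holds because morphisms that raise
dimension do not depend on the signs $a$. Functoriality is clear.

For (g), write $\widetilde X^Q$ for the presheaf $P\mapsto\widetilde X(P\times
Q)$. By Lemma \ref{pp}, an expansion $Q'\subset Q$ induces a trivial fibration
$\widetilde X^Q\to\widetilde X^{Q'}$. Any map out of $\widetilde X$ lifts
through a trivial fibration of set-valued presheaves: use induction on the size
of $P$, choosing lifts on one element of each free $\mathrm{Aut}(P)$-orbit.

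We now use a standard device for producing degeneracies (compare \cite[proof of
Addendum 2.2]{St}). Lift the identity through evaluation at $0$ to get
$h:\widetilde X\to\widetilde X^{\Delta^1}$. Put $h$ on the edges $02$ and $12$
of $\Delta^2$, lift to $\widetilde X^{\Delta^2}$, and restrict to the edge $01$.
This gives a map $\widetilde X\to\widetilde X^I$ which is the identity at both
ends. Applied to a section over $U$ it gives a section over $U\times I$, and
this defines $J$.

For (f), first note that $X^+$ is Kan. Indeed, if an ad on the horn
$P-\{\sigma,\sigma'\}$ has support $U$, then $U\cup\{\sigma,\sigma'\}$ is open
in $P$ and $U$ is a horn in it. Now let $F$ be an ad on a subdivision $K'$ of
$K$, and let $K_0$ be the largest common subcomplex. Let $\widehat K$ be
$K\times I$ with the end $K\times0$ subdivided as $K'$. Then $F$ and
$J(F|_{K_0})$ give an ad on $(K'\times0)\cup(K_0\times I)$. This subcomplex
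expands to $\widehat K$ by the pairs $\tau\times1$, $\tau\times I$ for
$\tau\notin K_0$. Extend the ad and restrict it to $K\times1$.
\end{proof}

\begin{lemma}\label{one}
The images of $\E$ and $\E(\ad_\E)$ in $\D^\loc$ are naturally equivalent.
\end{lemma}

\begin{proof}
In the first two cases we have natural maps $X\leftarrow\widetilde X\to X^+$ in
$\K$, the second being the inclusion of the ads with full support. In the
commutative case we have the same maps after giving sections and ads their
isomorphisms. By Proposition \ref{htpy} and Lemma \ref{XG}, it suffices in all
cases to show that $\Omega_n(\widetilde X)\to\Omega_n(X^+)$ is a bijection.

The only element of $X^+(*_n)$ not in $\widetilde X(*_n)$ is the trivial ad.
Since $\widetilde X$ is Kan, there is a section over $*_n\times H$. This is an
open subset of $*_n\times I$, so the section is a bordism from a nontrivial ad
to the trivial one. Thus the map is onto. It is one-to-one because a bordism
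between two nontrivial ads has open support containing both ends, and therefore
has full support.
\end{proof}

\begin{lemma}\label{two}
There is a natural morphism $c:\ad_{\E(\ad)}\to\ad$ which lies in $\W$.
\end{lemma}

\begin{proof}
Define $c((P,F),a)=F(\sigma,a)$, where $\sigma$ is the greatest element of $P$.
A morphism $(f,v):((P,F),a)\to((P',F'),a')$ is taken to the composite
\[
F(\sigma,a)\xrightarrow{v}F'(f\sigma,a\sgn_f(\sigma))
\longrightarrow F'(\sigma',a').
\]
With Convention \ref{conv}, this is a functor which strictly preserves $i$,
$\emptyset$, and whichever of $\boxtimes$, $\varepsilon$, $\gamma$ are present.

Suppose an ad comes from a section over $U$ with $x_p=(P_p,F_p)$. Its image
under $c$ is $\emptyset$ outside $U$. On $U_{\le p}$ the image is isomorphic to
$(\phi_p^{-1})^*F_p$, and equal to it in the first two cases. So the image is an
ad, by axioms (a) and (d).

Finally, on ads with full support, $c$ induces the trivial fibration
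$\widetilde X\to X$ (up to isomorphism in the commutative case). By the proof of
Lemma \ref{one}, $c$ is therefore bijective on bordism groups.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
In each of the three cases we have functors $\ad\mapsto\E(\ad)$ and
$\E\mapsto\ad_\E$ between $\K^s$ and the relevant category of ad theories. Both
preserve bordism equivalences, the second by Lemma \ref{one}. By Corollary
\ref{strict} and Lemmas \ref{one} and \ref{two}, they induce inverse
equivalences between the localization at $\W$ and $\D^\loc$. Theorem \ref{R}
identifies $\D^\loc$ with modules, associative algebras or commutative algebras
over $\MSPL$.

The equivalence takes a theory to $\ell X_\ad$, or to $\ell G_\ad$ in the
commutative case. There $\ell X_\ad\simeq\ell G_\ad$ as associative algebras, by
Lemma \ref{XG} and Proposition \ref{htpy}. The statement about $\bM$ is now
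Proposition \ref{M}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from the theorem and the equivalence $\bQ\simeq\bM$ of
\cite[Section 17]{LM1}.

For part (ii), a module $Y$ is a retract of $\MSPL\wedge Y$. The spectrum
$\MSPL$ is $2$-locally a product of Eilenberg-Mac\,Lane spectra \cite{BLP}, and
this property passes to smash products with arbitrary spectra and to retracts.

For part (iii), suppose that $\MSO$ is an $\MSPL$-module. A generator of
$\pi_0\MSO$ then gives a map $\MSPL\to\MSO$ which is an isomorphism on $\pi_0$.
Let $p$ be an odd prime. The mod $p$ cohomology of $\MSO$ is concentrated in
even degrees, so the Milnor operation $Q_2$ kills its Thom class, and hence also
kills the Thom class of $\MSPL$. But Tsuchiya proved that the annihilator of the
latter class in the mod $p$ Steenrod algebra is the left ideal generated by
$Q_0$ and $Q_1$ \cite[Theorem 4-1]{Ts}. This ideal does not contain $Q_2$.
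\end{proof}

\appendix
\section{Triangulations and normal block bundles}

\begin{lemma}\label{triang}
Let $N$ be a compact PL manifold. Every triangulation $B$ of $\partial N$, in
the sense of Section \ref{unit}, extends to $N$.
\end{lemma}

\begin{proof}
Choose a collar $\partial N\times I$, with $\partial N=\partial N\times0$.
Triangulate the closure of its complement so that $\partial N\times1$ carries a
subdivision of $B$. Then triangulate the prisms $s\times I$, for $s\in B$, in
order of increasing dimension, each as the cone on its boundary.
\end{proof}

Let us say that a signed poset satisfies $\partial^2=0$ if the operator
$\partial p=\sum_q[p:q]q$ has square zero. Cell posets have this property.

\begin{lemma}\label{signs}
Let $P$ be a cell poset with greatest element $\sigma$. Any other system of
signs $[p:q]'$ on the same poset with $\partial^2=0$ gives an isomorphic signed
poset.
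\end{lemma}

\begin{proof}
We choose signs $e(r)$ for the identity map by descending induction, starting
with $e(\sigma)=1$. We need $e(r)=e(q)[q:r][q:r]'$ for every $q$ covering $r$.
Suppose $q$ and $q'$ both cover $r$ and are both covered by $p$. They are then
the only elements strictly between $r$ and $p$, and the two relations
$\partial^2=0$ show that they give the same value of $e(r)$.

The elements strictly between $r$ and $\sigma$ are the cells of a regular CW
structure on a sphere, whose vertices are the elements covering $r$. If the
sphere is empty there is nothing to check. If it is $S^0$ we take $p=\sigma$.
Otherwise its $1$-skeleton is connected, and we take $p$ to run through its
edges.
\end{proof}

\begin{prop}\label{cylcell}
For every triangulated manifold $P$-ad $N$, the signed poset $\Cyl(N)$ of
Definition \ref{cyl} is a cell poset.
\end{prop}

\begin{proof}
Since $\partial[N_p]=\sum_q[p:q][N_q]$, the signs of $\Cyl(N)$ satisfy
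$\partial^2=0$. There is a greatest element $\tilde\sigma$, so by Lemma
\ref{signs} it suffices to realize the poset with its dimension function.

Write $P=(K,L)_k$, where $K$ consists of the faces of the ball $\sigma$, and put
$N_\tau=\emptyset$ for $\tau\in L$. Send each simplex $s$ of $N$ to the least
$\tau$ with $s\subset N_\tau$. This map of posets induces a simplicial map of
barycentric subdivisions, and thus a PL map $f:N\to\sigma$ with
$f^{-1}(\tau)=N_\tau$. Let $g$ be a PL embedding of $N$ in the interior of a
cube $D$ of dimension $m$, where $k+m\ge3$. Then $(f,g)$ embeds each $N_\tau$
properly in $\tau\times\operatorname{int}D$ with codimension $k+m$. The
embedding is locally flat by Zeeman's unknotting theorem \cite{Z}.

A compact, proper, locally flat PL submanifold has a normal block bundle over
any given cell structure, and this bundle can be chosen to extend a given normal
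block bundle of the boundary \cite[Theorem 4.3]{RS1}. We apply this to
$N_\tau\subset\tau\times\operatorname{int}D$, by induction on $\dim\tau$. At
each step the bundles already chosen over the proper faces of $\tau$ fit
together to give a normal block bundle of $\partial N_\tau$ in
$\partial\tau\times\operatorname{int}D$. We obtain PL balls $\beta_s$ of
dimension $\dim s+k+m$, one for each simplex $s$ of $N$, with disjoint
interiors. They satisfy
\[
\beta_{s'}\subset\beta_s\iff s'\subset s,\qquad
\beta_s\subset\tau\times D\iff s\subset N_\tau,
\]
and the union of their interiors is open in $\sigma\times D$.

Triangulate the complement of this union so that its intersections with the
blocks and with the cells of $K\times D$ are subcomplexes. These simplices and
the blocks form a subdivision of $K\times D$. Let $\widehat K$ be $K\times
D\times I$ with the end $K\times D\times0$ subdivided in this way. The cells
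\[
\beta_s\times0,\qquad\tau\times D\times I,\qquad\tau\times D\times1
\qquad(s\in N,\ \tau\notin L)
\]
form an open subset of $\widehat K$. Let $\widehat L$ be its complement. Sending
these cells to $s$, $\tilde\tau$ and $\tau$ respectively identifies the poset
$(\widehat K,\widehat L)_{k+m}$ with $\Cyl(N)$ and preserves dimensions.
\end{proof}

\end{document}
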